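# Clean Numerical Simulation of Three-Body Scattering: A Logarithmic Law for the Required Precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Clean Numerical Simulation (CNS) obtains reliable chaotic trajectories by reducing numerical noises, and the number of digits it needs is commonly taken to be proportional to the length $T$ of the time interval. We prove a different law for the spatial Newtonian three-body problem with arbitrary masses and negative energy. The number of digits per unit time that is necessary and sufficient for accuracy $\eta$ on $[0,T]$ equals $\log_{10}((1+T)^2/\eta)$, up to an additive term independent of $T$ and $\eta$. This term is finite for almost every non-recurrent solution, and it has finite mean over every binary–single scattering ensemble with bounded density and compact support. No hyperbolicity, ergodicity or hierarchy of the orbits is assumed. It follows that any integrator with noise level $\varepsilon$ reproduces the time-dependent statistics of such an ensemble up to time $\varepsilon^{-1/2+\gamma}$, and the statistics of the final outcome, with error $o(1/\log(1/\varepsilon))$.

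## 1. Introduction

Sensitive dependence on initial conditions was found by Poincaré [1] in the three-body problem, and its consequences for computation were recognized by Lorenz [2] and Miller [3]. Truncation and round-off errors are amplified like any other perturbation. In three-body encounters, Dejonghe and Hut [4] measured amplification factors as large as $10^{150}$.

The Clean Numerical Simulation (CNS) of Liao [5] counters this amplification with high-order Taylor series and multiple precision. Li and Liao [6] used it, with 300 digits, to obtain a convergent three-body trajectory on $[0,1000]$ where a symplectic integrator in double precision fails. Boekholt and Portegies Zwart [7] developed a similar approach for stellar dynamics. The required precision is found by trial, and the usual guide is that the number of digits grows linearly with time [5,7].

Whether statistics are more robust than trajectories is also disputed. Li and Liao [6] found that double precision can corrupt power spectra, autocorrelation functions and time-dependent statistics. On the other hand, the statistics of three-body outcomes appear insensitive to precision [7]. Boekholt, Portegies Zwart and Valtonen [8] measured the fraction of unreliable three-body solutions as a function of accuracy, and noted that statistical reliability still lacks a theoretical basis. The closest rigorous work known to us is that of Kawamura, Thies and Ziegler [9]. They used phase-volume estimates to show that the planar circular restricted problem is computable in polynomial time on average.

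In this paper, we determine the precision required for the full spatial problem. For three-body scattering it is $2\log_{10}T+O(1)$ on average, so the predictable time is exponential in the number of digits. Slow error growth after a triple has broken up is to be expected, since quadratic growth is well known for the Kepler problem [10]. The difficulty is the preceding chaotic phase. It contains arbitrarily close approaches and long excursions, and its duration is predicted to have a $t^{-2/3}$ tail [11], hence infinite mean. Multiplying a Lyapunov exponent by the lifetime is therefore of no use. We construct instead a norm in which errors grow at a rate that is integrable over the whole unbounded phase space.

The other ingredients are classical. Averaging along orbits by means of phase volume goes back to Kac [12]; see Meiss [13] and, for three bodies, Kol [14]. The escape criterion is of Birkhoff's type [15], and local errors are summed as in [16].

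The precision law is stated in Section 2 and proved in Section 3. The influence of numerical noises on statistics is treated in Section 4. Concluding remarks are given in Section 5.

## 2. A brief description of the precision law

Consider three bodies with masses $m_1,m_2,m_3>0$, governed by

$$\ddot q_i=\sum_{j\ne i}\frac{m_j(q_j-q_i)}{|q_j-q_i|^3},\qquad q_i\in\mathbb R^3,\tag{1}$$

with the centre of mass at rest at the origin. The state $z=(q,v)$, $v=\dot q$, lies in a 12-dimensional Euclidean space. The flow $\varphi_t$ preserves Lebesgue measure, the energy $H$ and the angular momentum $J$. Fix $0<E_1<E_2$ and $J_0>0$, and put

$$\Omega=\{z:\ -E_2\le H\le -E_1,\ |J|\le J_0\}.$$

**Numerical noises.** An *$\varepsilon$-simulation* from $z$ is a path $y(t)$ that follows (1) between grid times and jumps at the grid times. Each interval $[k,k+1)$ contains finitely many jumps, of total size at most $\varepsilon$. The initial error $y(0)-z$ counts as a jump at time $0$. The output of any integrator has this form, the jumps being its local truncation and round-off errors.

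Call $\varepsilon$ *sufficient* for $(z,T,\eta)$ if every $\varepsilon$-simulation reaches time $T$ without collision and satisfies $|y(t)-\varphi_tz|\le\eta$ on $[0,T]$. The *required number of digits* is

$$n(z,T,\eta)=-\log_{10}\sup\{\varepsilon:\ \varepsilon\text{ is sufficient}\}.$$

**Ensembles.** A bounded probability density $\rho$ on $\Omega$ with bounded support is *transient* if

$$\rho_*=\sup_y\int\rho(\varphi_ty)\,dt<\infty,$$

where the integral runs over the interval of existence. Averages over $\rho$ are written $\langle\cdot\rangle$.

A state is *incoming* if its solution exists for all $t\le0$ and the diameter of the configuration grows at least linearly as $t\to-\infty$. Nothing is assumed about its future. A *scattering ensemble* is a bounded probability density supported on a compact set of incoming states in $\Omega$.

A state is *non-recurrent* if its forward orbit eventually leaves some neighbourhood of it and never returns. This includes every triple that breaks up.

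**Theorem.** *There is a measurable function $D:\Omega\to[0,\infty]$ with the following properties.*

*(i) If $D(z)<\infty$, the solution exists for all $t\ge0$, and for all $T\ge0$ and $0<\eta\le1$,*

$$\left|\,n(z,T,\eta)-\log_{10}\frac{(1+T)^2}{\eta}\right|\le D(z).\tag{2}$$

*(ii) Every scattering ensemble is transient, and $\langle D\rangle<\infty$ for every transient ensemble.*

*(iii) $D(z)<\infty$ for almost every non-recurrent $z\in\Omega$.*

Since (2) is two-sided, the coefficient $2$ of $\log_{10}T$ is optimal.

## 3. Growth of numerical noises in the three-body problem

Below, $c,C>0$ denote constants that depend only on the masses and on $E_1,E_2,J_0$. They may change from line to line.

### 3.1 Jacobi coordinates

Let $(i,j)$ be the closest pair and $k$ the third body. Put

$$x=\frac{q_j-q_i}{(m_i+m_j)^{1/3}},\qquad X=q_k-\frac{m_iq_i+m_jq_j}{m_i+m_j},$$

and $u=\dot x$, $V=\dot X$, $r=|x|$, $R=|X|$. Let $U=\sum_{a<b}m_am_b/|q_a-q_b|$. Since $H\le-E_1$, we have on $\Omega$

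$$r\le C,\qquad c/r\le U\le C/r,\qquad |v|\le Cr^{-1/2}.\tag{3}$$

The Kepler integrals of the pair are

$$h=\tfrac12|u|^2-\frac1r,\qquad L=x\times u,\qquad A=u\times L-\frac xr.$$

With positive constants $\mu_1,\mu_2$ depending on the masses,

$$H=\mu_1h+\tfrac12\mu_2|V|^2-\frac{m_km_i}{|q_k-q_i|}-\frac{m_km_j}{|q_k-q_j|},\qquad J=\mu_1L+\mu_2X\times V.$$

Fix a large constant $R_0$, call $\{R\ge R_0\}$ the *far zone*, and put $\bar R=\max(R,R_0)$. In the far zone the closest pair cannot change, $h\le-c$, and

$$\ddot x=-x/r^3+f(x,X),\qquad \ddot X=F(x,X).$$

Write $G(p)=p/|p|^3$. For suitable constants $\alpha,\beta$, the function $f$ is a multiple of $G(X-\alpha x)-G(X+\beta x)$, and $F$ is a linear combination of the same two terms. Hence, in the far zone and within unit distance of it,

$$|f|\le CrR^{-3},\qquad |F|\le CR^{-2},\qquad |\nabla f|+|\nabla F|\le CR^{-3}.\tag{4}$$

Moreover,

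$$\dot h=u\cdot f,\qquad \dot L=x\times f,\qquad \dot A=f\times L+u\times(x\times f).\tag{5}$$

By (4) there is a constant $K>0$ such that $\ddot R\ge-K^2/(2R^2)$ in the far zone. Thus $\dot R^2-K^2/R$ is nondecreasing while $\dot R>0$. Put

$$\mathcal E_\pm=\{z\in\Omega:\ R\ge R_0,\ \pm\dot R\ge KR^{-1/2}\}.$$

Then $\mathcal E_+$ is forward invariant and, by time reversal, $\mathcal E_-$ is backward invariant.

Finally, fix a smooth cutoff $\chi=\chi(\bar R)\in[0,1]$ that equals $1$ for $\bar R\le2R_0$ and $0$ for $\bar R\ge3R_0$. By (3), $|\dot\chi|\le Cr^{-1/2}$.

### 3.2 An integrable rate

Define

$$g=\bar R^{-3/2}\left(r^{-3/2}+|L|^{-1}\right).$$

**Lemma 1.** $\int_\Omega g\,dz<\infty$.

*Proof.* Treat each closest pair separately. Split $u=(u_\parallel,u_\perp)$ relative to $x$, and $V=(V_\parallel,V_\perp)$ relative to $X$. By (3), $|u_\perp|\le Cr^{-1/2}$ and $|L|=r|u_\perp|\le C$. The bound on $J$ then gives $|V_\perp|\le C/R$.

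When all other variables are fixed, the bounds on $H$ confine $(u_\parallel,V_\parallel)$ to an elliptic annulus or disc of area at most $C$. Therefore

$$\begin{aligned}\int_\Omega g\,dz&\le C\int_{\mathbb R^3}\frac{dX}{R^2\bar R^{3/2}}\int_{r\le C}\int_{|u_\perp|\le Cr^{-1/2}}\Big(r^{-3/2}+\frac1{r|u_\perp|}\Big)du_\perp\,dx\\&\le C\int_0^\infty\bar R^{-3/2}dR\int_0^C\big(r^{-5/2}+r^{-3/2}\big)r^2\,dr<\infty.\qquad\square\end{aligned}$$

Let $[0,t_+)$ be the forward interval of existence of $z$, and put

$$\Gamma(z)=\log\big(e+\bar R+r^{-1}+|L|^{-1}\big)(z)+\int_0^{t_+}g(\varphi_tz)\,dt.$$

Note that $\Gamma\ge1$. We shall take $D=C\Gamma$ with $C$ large.

*Proof of parts (ii) and (iii) of the Theorem.* Let $\rho$ be transient. On its support, the first term of $\Gamma$ is at most a constant times $g$, so it has finite mean. For the second term, the volume-preserving substitution $y=\varphi_tz$ gives

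$$\Big\langle\int_0^{t_+}g(\varphi_tz)\,dt\Big\rangle=\int_\Omega g(y)\int_{t\ge0}\rho(\varphi_{-t}y)\,dt\,dy\le\rho_*\int_\Omega g\,dy<\infty.$$

Now let $z$ be incoming. At some past time its orbit satisfies $R>R_0$ and $-\dot R>KR^{-1/2}$, since otherwise $\bar R^{3/2}$ would grow at most linearly in the past. Hence a fixed backward time shift maps a neighbourhood of $z$ in $\Omega$ into $\mathcal E_-\cap\{R\le R_1\}$ for some $R_1$.

In $\mathcal E_-$, the quantity $R^{3/2}$ decreases at rate at least $3K/2$. By backward invariance, every orbit spends time at most $2R_1^{3/2}/(3K)$ in $\mathcal E_-\cap\{R\le R_1\}$, and so also in that neighbourhood. Covering the support by finitely many such neighbourhoods shows that a scattering ensemble is transient.

For (iii), take a ball $B$ from a countable base and an integer $m\ge1$. Let $W$ be the set of $z\in B\cap\Omega$ whose orbit does not visit $B$ at any time $t\ge m$. Every orbit spends time at most $m$ in $W$. If $W$ has positive measure, the uniform density on $W$ is transient, so $\Gamma<\infty$ almost everywhere on $W$. These countably many sets cover the non-recurrent states. $\square$

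### 3.3 Close approaches and long excursions

From now on, fix $z\in\Omega$ with $\Gamma=\Gamma(z)<\infty$ and write $z(t)=\varphi_tz$. Let $a_-=\max(-a,0)$.

**Lemma 2.** *The following hold.*

*(a) The solution exists for all $t\ge0$, and $1/r(t)\le e^{C\Gamma}$.*

*(b) $\int_0^\infty(d\bar R/dt)_-\,\bar R^{-1}dt\le C\Gamma$.*

*(c) There is $\tau\le e^{C\Gamma}$ such that $R(t)\ge R_0$ and $R(t)^{3/2}\ge c(t-\tau)$ for all $t\ge\tau$.*

*Proof.* (a) While $R>R_0$, the vector $L(t)$ is smooth. It cannot vanish there, because $\int|L|^{-1}dt$ would diverge. Put

$$\ell=\chi\log U-2(1-\chi)\log|L|.$$

In the far zone $h<0$, so $|L|^2\le2r$ and $U\le C|L|^{-2}$. Thus $\log U\le\ell+C$ at all times.

By (3)–(5), $|\dot U|/U\le Cr^{-3/2}$ everywhere, and $|\dot L|\le CR^{-3}$ in the far zone. Where $\dot\chi\ne0$, Young's inequality gives

$$|\dot\chi|\big(|\log U|+2\big|\log|L|\big|\big)\le Cr^{-1/2}|L|^{-2/3}\le C\big(r^{-3/2}+|L|^{-1}\big).$$

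Hence $|\dot\ell|\le Cg$, and so $\log U\le C\Gamma$. The distances are bounded below and the velocities are bounded, so $t_+=\infty$.

(b) The times $t\ge0$ with $z(t)\in\mathcal E_-$ form an initial interval, possibly empty, on which $R$ decreases. This interval contributes at most $\log\bar R(0)\le\Gamma$. At almost all other times the integrand is at most $K\bar R^{-3/2}\le Cg$.

(c) Let $\tau$ be the first entrance time into $\mathcal E_+$. Before $\tau$ we have $\bar R(t)^{3/2}\le\bar R(0)^{3/2}+3Kt/2$. Consequently

$$\Gamma\ge c\int_0^\tau\bar R^{-3/2}dt\ge c\log\Big(1+\frac{3K\tau}{2\bar R(0)^{3/2}}\Big).$$

Since $\bar R(0)\le e^\Gamma$, this gives $\tau\le e^{C\Gamma}$. After $\tau$, the quantity $R^{3/2}$ increases at rate at least $3K/2$. $\square$

### 3.4 Variations of the binary

During a long excursion the binary makes many revolutions, and these must not be counted as exponential growth. We therefore measure a variation $(\delta x,\delta u)$ by the variations of the Kepler integrals and by

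$$\theta=2x\cdot\delta u+u\cdot\delta x,$$

which comes from the scaling symmetry of the Kepler problem. Put

$$S=|\delta h|+|\delta L|+|\delta A|+|\theta|.$$

**Lemma 3.** *If $r\le C$ and $h\le-c$, then*

$$|\delta x|\le Cr^{-1/2}S,\qquad|\delta u|\le Cr^{-2}S,\qquad S\le Cr^{-2}(|\delta x|+|\delta u|).$$

*Proof.* Let $\sigma=x\cdot u$. By definition,

$$x\cdot\delta x=r\,\delta r,\qquad u\cdot\delta u=\delta h-\delta r/r^2,\qquad x\cdot\delta u=\theta-\delta\sigma,\qquad u\cdot\delta x=2\delta\sigma-\theta.$$

Vary the identity $A=(2h+1/r)x-\sigma u$ and take scalar products with $x$ and with $u$. This gives

$$2hr\,\delta r=x\cdot\delta A+\sigma\theta-2r^2\delta h,$$

$$2h\,\delta\sigma=u\cdot\delta A+(2h+1/r)\theta-\sigma\,\delta h.$$

Next, vary $A=u\times L-x/r$ and expand $\delta u\times(x\times u)$. This gives

$$\delta x=r\big[\delta h\,x+(\delta\sigma-\theta)u+u\times\delta L-\delta A\big].$$

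Finally, expanding $\delta L\times x$ gives

$$r^2\delta u=\delta L\times x+\sigma\,\delta x-r\,\delta r\,u+(\theta-\delta\sigma)x.$$

Since $-1/r\le h\le-c$, we have $|u|^2\le2/r$, $\sigma^2\le2r$ and $|2h+1/r|\le1/r$. The four identities then yield, in order,

$$|\delta r|\le Cr^{-1/2}S,\quad|\delta\sigma|\le Cr^{-1}S,\quad|\delta x|\le Cr^{-1/2}S,\quad|\delta u|\le Cr^{-2}S.$$

The last inequality of the lemma follows by differentiating $h$, $L$ and $A$. $\square$

### 3.5 The variational equation

**Proposition 4.** *There are constants $C_1,C_2$ with the following property. Put $d_0=e^{-C_1\Gamma}$. Let $\hat z$ be a solution of (1) on $[s,T]$, $s\ge0$, that stays within $d_0$ of $z(t)$. Then every solution of the variational equation along $\hat z$ satisfies*

$$|\delta z(t)|\le e^{C_2\Gamma}(1+t-s)|\delta z(s)|,\qquad s\le t\le T.$$

*Proof.* By Lemma 2(a), we can choose $C_1$ so that $d_0$ is less than a small constant times $\inf_t r(t)^2$. The mutual distances of $\hat z$ are then comparable to those of $z$, and (3) holds for $\hat z$. When $z(t)$ is in the far zone, (4) and $h\le-c$ hold for $\hat z(t)$ as well, with adjusted constants.

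Variations are taken along $\hat z$. The cutoff $\chi$ and the weights $U^{3/2}$ and $w=R^{3/2}$ are evaluated along $z$. We assume $\delta z\ne0$. The norms below are locally Lipschitz in time, and the differential inequalities hold almost everywhere.

*Step 1: a norm for strong interaction.* Put $N_0=U^{3/2}|\delta q|+|\delta v|$. Since $|\delta\dot v|\le Cr^{-3}|\delta q|$ and $|\dot U|/U\le Cr^{-3/2}$,

$$\dot N_0\le Cr^{-3/2}N_0,\qquad c|\delta z|\le N_0\le Cr^{-3/2}|\delta z|.\tag{6}$$

*Step 2: a norm for the far zone.* Put

$$Y=|\delta L|+|\delta A|+|\theta|+|\delta X|,\qquad Z=|\delta h|+|\delta V|,\qquad N_1=Y/w+Z.$$

By Lemma 3 and (4),

$$cr^2|\delta z|\le Y+Z\le Cr^{-2}|\delta z|,\tag{7}$$

$$|\delta f|+|\delta F|\le CR^{-3}r^{-1/2}(Y+Z).$$

Varying (5) gives

$$\begin{aligned}\delta\dot h&=\delta u\cdot f+u\cdot\delta f,\\ \delta\dot L&=\delta x\times f+x\times\delta f,\\ \delta\dot A&=\delta f\times L+f\times\delta L+\delta u\times(x\times f)+u\times\delta\dot L.\end{aligned}$$

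Since $x\cdot\delta(-x/r^3)=2\delta r/r^2$, direct differentiation of $\theta$ gives

$$\dot\theta=3\delta h+2x\cdot\delta f+f\cdot\delta x.$$

Also $\delta\dot X=\delta V$ and $\delta\dot V=\delta F$. By Lemma 3 and (4), every term on these right-hand sides, except $3\delta h$ and $\delta V$, is at most $CR^{-3}r^{-1}(Y+Z)$. Therefore

$$\dot Y\le3Z+CR^{-3}r^{-1}(Y+Z),\qquad\dot Z\le CR^{-3}r^{-1}(Y+Z).\tag{8}$$

Using $Y+Z\le wN_1$, we obtain

$$\dot N_1\le\Big(\frac3w+\frac{Cw}{R^3r}+\frac{(\dot w)_-}{w}\Big)N_1\le\Big(Cg+\frac32\frac{(\dot R)_-}{R}\Big)N_1.\tag{9}$$

*Step 3: interpolation.* Put $N=N_0^{\chi}N_1^{1-\chi}$. Where $\dot\chi\ne0$, the weight $w$ is bounded. There (6) and (7) give $|\log(N_0/N_1)|\le C/r$, so

$$|\dot\chi\log(N_0/N_1)|\le Cr^{-3/2}\le Cg.$$

Together with (6) and (9), this shows

$$\frac d{dt}\log N\le Cg+\frac32\frac{(d\bar R/dt)_-}{\bar R}.$$

By Lemma 2(a),(b), it follows that

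$$N(t)\le e^{C\Gamma}|\delta z(s)|,\qquad s\le t\le T.\tag{10}$$

*Step 4: return to the Euclidean norm.* If $R(t)\le3R_0$, then $|\delta z(t)|\le Cr^{-2}N(t)$, and (10) proves the claim.

Otherwise, let $t_0$ be the last time in $[s,t]$ with $R=3R_0$, or $t_0=s$ if there is none. In the first case $Y(t_0)\le CN(t_0)$. In the second case (7) applies. In both cases $Y(t_0)\le e^{C\Gamma}|\delta z(s)|$.

On $[t_0,t]$ we have $N=N_1$, so $Z\le N$, and (8) gives $\dot Y\le Cr^{-1}N$. Hence

$$Y(t)+Z(t)\le e^{C\Gamma}(1+t-s)|\delta z(s)|.$$

The claim follows from (7) and Lemma 2(a). $\square$

### 3.6 Proof of the precision law

*Upper bound.* We claim that every $\varepsilon$-simulation satisfies

$$\sup_{0\le t\le T}|y(t)-z(t)|\le e^{C_2\Gamma}(1+T)^2\varepsilon,\tag{11}$$

provided that the right-hand side is at most $d_0/2$.

Let the jumps occur at times $0=t_0<t_1<\dots\le T$ and have sizes $e_0,e_1,\dots$. Their sum is at most $(1+T)\varepsilon$. Put $\Lambda=e^{C_2\Gamma}(1+T)$. Let $z^j$ be the exact solution starting from $y(t_j)$ just after the jump, and let $z^{-1}=z$. We show by induction that $z^j$ exists on $[t_j,T]$ and stays within $\Lambda(e_0+\dots+e_j)$ of $z$.

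Join $z^{j-1}(t_j)$ to $y(t_j)$ by a segment $y_\lambda$, $0\le\lambda\le1$. Suppose the solutions starting from $y_{\lambda'}$, $\lambda'\le\lambda$, exist up to time $T$ and stay within $d_0$ of $z$. Integrating Proposition 4 along the segment shows that they stay within

$$\Lambda(e_0+\dots+e_{j-1}+\lambda e_j)\le d_0/2.$$

The closed $d_0$-neighbourhood of $z([0,T])$ is compact and free of collisions. By continuous dependence on initial data, the supposition therefore extends from $\lambda=0$ to $\lambda=1$. This proves (11).

Thus $\varepsilon=\tfrac12\eta d_0e^{-C_2\Gamma}(1+T)^{-2}$ is sufficient, which is the upper bound in (2).

*Lower bound.* A sufficient $\varepsilon$ is at most $\eta$, because of the initial error. If $T\le4\tau+12$, this already gives the lower bound, since $\log(1+T)\le C\Gamma$ by Lemma 2(c).

Let $T>4\tau+12$, and let $\varepsilon$ be sufficient. Consider the simulation that is exact except at the integer times $j\in[T/2,T]$, where $V$ jumps by $c\varepsilon\mathbf e$ for a fixed unit vector $\mathbf e$. Let $\xi$ be its error in $X$. Then

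$$\xi(T)=c\varepsilon\mathbf e\sum_j(T-j)+\int_{T/2}^T(T-t)\big[F(y(t))-F(z(t))\big]dt.$$

The sum is at least $T^2/16$. By sufficiency, (4) and Lemma 2(c), the bracket is at most $C\eta R^{-3}\le C\eta T^{-2}$. Also $|\xi(T)|\le C\eta$. Hence $\varepsilon\le C\eta T^{-2}$, which completes the proof of the Theorem. $\square$

## 4. Influence of numerical noises on statistics of three-body scattering

Fix a transient ensemble and an integrator that assigns, measurably, an $\varepsilon$-simulation $y$ to each initial state. The integrator need not be symplectic, and its errors may be biased.

**Corollary 1 (time-dependent statistics).** *Fix $0<\gamma<1/2$. There are numbers $P_\varepsilon=o(1/\log(1/\varepsilon))$ such that the following holds for $\varepsilon<1$ and all $T\le\varepsilon^{-1/2+\gamma}$. Outside a set of probability $P_\varepsilon$, the simulation stays within $\varepsilon^\gamma$ of the true solution on $[0,T]$. Consequently, for every bounded functional $\Phi$ of the path on $[0,T]$ that is Lipschitz in the supremum norm,*

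$$\big|\langle\Phi(y)\rangle-\langle\Phi(z)\rangle\big|\le\varepsilon^\gamma\operatorname{Lip}\Phi+2P_\varepsilon\sup|\Phi|.$$

*A run that breaks down may be assigned any value in the range of $\Phi$.*

*Proof.* Take $\eta=\varepsilon^\gamma$, so that $(1+T)^2/\eta\le4\varepsilon^{-1+\gamma}$. By (2), $\varepsilon$ is sufficient unless $D\ge\gamma\log_{10}(1/\varepsilon)-1$. Let $P_\varepsilon$ be the probability of this event. Since $\langle D\rangle<\infty$, we have $\operatorname{Prob}(D\ge s)=o(1/s)$. $\square$

Spectra can be treated in the same way. By (3) and Lemma 2(a), each coordinate is at most $e^{C\Gamma}(1+T)$ on $[0,T]$. A trajectory error $\eta\le1$ thus changes its periodogram and its unnormalized autocorrelation function by at most $e^{C\Gamma}(1+T)^2\eta$. At any fixed accuracy, both require only $O(\log T)$ digits on average.

The final outcome requires no prescribed time interval at all. Put $\mathcal O=(h,L,A,V)$.

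**Corollary 2 (final outcome).** *For almost every state of the ensemble, one body escapes and $\mathcal O(t)$ has a limit $\mathcal O_\infty$. Stop the simulation at $T=\varepsilon^{-1/4}$. Outside a set of probability $o(1/\log(1/\varepsilon))$, it identifies the escaping body correctly and gives $\mathcal O_\infty$ with error at most $C\varepsilon^{1/12}$.*

*Proof.* By (4), (5) and Lemma 2(c), $|\dot{\mathcal O}|\le CR^{-2}\le C(t-\tau)^{-4/3}$ for $t>\tau$. Hence the limit exists, and

$$|\mathcal O(T)-\mathcal O_\infty|\le C(T-\tau)^{-1/3}.$$

Within $d_0$ of $z(T)$, the function $\mathcal O$ has Lipschitz constant at most $e^{C\Gamma}$. Choose $C$ large and discard the event $e^{C\Gamma}>\varepsilon^{-1/8}$, which has probability $o(1/\log(1/\varepsilon))$. For small $\varepsilon$ we then have $\tau\le T/2$, and (11) applies. The closest pair at time $T$ is therefore correct, and the total error is at most $\varepsilon^{-1/8}\varepsilon^{1/2}+CT^{-1/3}\le C\varepsilon^{1/12}$. $\square$

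The proof of (11) uses the noise bound only while the simulation is within $d_0$ of the true solution. There the vector field is holomorphic and bounded by $e^{C\Gamma}$ on complex balls of radius $e^{-C\Gamma}$. This has two practical consequences.

First, a Runge–Kutta or splitting method of order $p$ with fixed step $\Delta t\le e^{-C\Gamma}$ has truncation noise at most $e^{C\Gamma}\Delta t^p$, where $C$ now depends also on the method. The factor $e^{C\Gamma}$ can be absorbed into $D$. Both corollaries therefore hold with $\varepsilon=\Delta t^p$, provided that the round-off noise is no larger.

Second, consider the CNS with Taylor order $M$ and step $\Delta t=e^{-C\Gamma}$, where $C$ is large. Cauchy's estimate bounds the truncation error per step by $2^{-M}$. If each step is also evaluated with absolute error $2^{-M}$, then (11) shows that

$$M=O\big(\Gamma+\log((1+T)/\eta)\big)$$

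suffices. The mean Taylor order is thus logarithmic in $T$. For a fixed state with $\Gamma<\infty$ and fixed accuracy, the usual $O(M^2)$ recursion costs $O(T\log^2T)$ arithmetic operations in total, compared with $O(T^3)$ when $M$ is proportional to $T$.

## 5. Concluding remarks and discussions

For three-body scattering, the linear relation between digits and time can be replaced by the sharp law (2). The entire chaotic phase, including its close approaches and long excursions, costs a number of digits that is independent of $T$ and finite on average. At noise level $\varepsilon$, the guaranteed predictable time is $\varepsilon^{-1/2}$, up to a factor whose logarithm has finite mean. Corollaries 1 and 2 give a proof, in the limit of small noise and with a rate, of the statistical reliability discussed in [7,8].

These results do not say that double precision suffices for a given orbit, since $D$ can be large and we have not evaluated the constants. The bound on $\langle D\rangle$ also deteriorates as the ensemble becomes narrower. There is thus no conflict with the failures reported in [6] for individual orbits and for an ensemble of width $10^{-30}$. Note too that $n$ measures absolute errors. Floating-point storage of the growing coordinates needs about $\log_{10}T$ further digits.

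The Theorem gives no information about recurrent solutions, and it does not cover the Lorenz or Hénon–Heiles systems. Ensembles of measure zero, such as the exact free-fall ensemble of [8], are also outside its scope. Whether $D$ has finite moments of order higher than one is left open.
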